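\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem*{mthm}{Main Theorem}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ObsDiam}{\operatorname{ObsDiam}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Var}{\operatorname{Var}}
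\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\diam}{\operatorname{diam}}

\title[A central limit theorem for product spaces]{A central limit theorem for products\\ of metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weak limits, in Gromov's space of pyramids, of
$\ell^p$-products of metric measure spaces whose diameters tend to zero.
Unless the products dissipate, the limit is a Gaussian space with a
translation-invariant metric, given by the transport cost of small
perturbations of the factors. In particular, the rescaled powers
$n^{-1/(2p)}X_p^n$ converge for every space $X$ of finite diameter and every
$1\le p<\infty$. Hamming cubes converge to the Wiener space with the total
variation distance, which differs from the limit of spheres. We also
characterize the spaces whose $\ell^2$-powers, after shrinking, have the same
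limit as spheres, and we find the limits for densities on $[0,1]$ with a
power-type interior zero.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz function on a sphere of high dimension is nearly constant. From
this observation of L\'evy and Milman, Gromov \cite{Gromov} developed a
geometry of metric measure spaces (mm-spaces); see also \cite{ShioyaBook}.
The observable diameter measures the fluctuation of one $1$-Lipschitz
function, whereas the pyramid of a space records the joint laws of all such
functions. Pyramids form a compact space, in which sequences of unbounded
dimension can converge. Ozawa and Shioya \cite{OSLimit} showed that many
sequences have a critical scale, below which they concentrate to a point and
above which they dissipate. Estimates of the observable diameter locate this
scale. The next question is what the spaces converge to at that scale.
The answer is known for spheres \cite{ShioyaSphere}, for certain Stiefel
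manifolds \cite{ShioyaTakatsu}, for ellipsoids \cite{KS}, and for classical
groups \cite{CSUY}. The limit of spheres is the virtual infinite-dimensional
Gaussian space $\cP_{\Gamma^\infty}$, which is represented by the Wiener
space with the Cameron--Martin distance \cite{GSV}.

Product spaces are the other basic source of concentration. Let $X_p^n$ be the
$n$-th $\ell^p$-power of an mm-space $X$ of finite diameter. Its observable
diameter is $O(n^{1/(2p)})$, and this order is attained for nontrivial $X$ if
$p=1$ or if $X$ is uniformly discrete \cite{Gromov,OSProduct}. Shioya
\cite{ShioyaZero} recently found the order for densities on $[0,1]$ with a
power-type interior zero. Dimension-free concentration for $p=2$ is
characterized in \cite{GRS}, and sharp exponents for moderate and large
deviations are obtained in \cite{ABS,Yu}. These results concern a single
function or a pair of sets. To our knowledge, the limit at the critical scale
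has not been identified even for the Hamming cube. The invariance principle of
Mossel, O'Donnell, and Oleszkiewicz \cite{MOO} compares the laws of functions
on product spaces and on Gaussian spaces, but it does not preserve Lipschitz
constants. In this paper we identify the limit for arbitrary products with
small factors.

We first describe the limit objects. Fix $1\le p<\infty$. A \emph{cost} on a
real Hilbert space $H$ is a continuous, even, convex function
$\Lambda:H\to[0,\infty)$ such that $\Lambda(0)=0$ and $\Lambda^{1/p}$ is
subadditive. For a finite-dimensional subspace $V\subset H$, with orthogonal
projection $\pi_V$ and standard Gaussian measure $\gamma_V$, put
\[
 \Lambda_V(v):=\inf\{\Lambda(h)\mid\pi_Vh=v\},\qquad
 G_V:=\bigl(V,\ \Lambda_V(x-y)^{1/p},\ \gamma_V\bigr),
\]
where points at distance zero are identified. The spaces $G_V$ increase with
$V$ in the Lipschitz order. We call the pyramid that they generate the
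\emph{Gaussian pyramid} $\cG(H,\Lambda)$. For instance,
$\cG(\ell^2,|\cdot|^p)=\cP_{\Gamma^\infty}$.

For each $n$, let $Y_n$ be the $\ell^p$-product of a finite family of
mm-spaces $(X_i,d_i,\mu_i)$, $i\in I_n$. The factors may differ from each
other and may depend on $n$. Our only assumption is that
\begin{equation}\label{eq:small}
 \diam X_i\le\delta_n\quad(i\in I_n),\qquad 0<\delta_n\to0.
\end{equation}
Let $H_n:=\bigoplus_{i\in I_n}L^2_0(\mu_i)$, where the subscript $0$ indicates
mean zero, and denote its norm by $|\cdot|$. For $h=(h_i)\in H_n$ with
$h_i\ge-1$, put
\[
 T(h):=\sum_{i\in I_n}W_p\bigl(\mu_i,(1+h_i)\mu_i\bigr)^p,
\]
where $W_p$ is the Wasserstein distance. Every weak limit point of $(Y_n)$ is
its limit along some free ultrafilter $\cU$ on $\N$. Call a sequence
$h^n\in H_n$ \emph{small} if $\lim_\cU|h^n|<\infty$ and
$\lim_\cU\max_i\|h^n_i\|_\infty=0$. Small sequences, modulo those of norm
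zero, form a Hilbert space $H_\cU$ with inner product
$\lim_\cU\ip{h^n}{k^n}$. Put $\Lambda_\cU(h):=\lim_\cU T(h^n)$.

\begin{mthm}
Assume \eqref{eq:small}, and let $\cU$ be a free ultrafilter.
\begin{enumerate}
\item If $\Lambda_\cU$ is finite on every small sequence, then it is a cost on
$H_\cU$, and $Y_n$ converges weakly along $\cU$ to $\cG(H_\cU,\Lambda_\cU)$.
\item Otherwise $Y_n$ infinitely dissipates along $\cU$, that is, it converges
to the pyramid of all mm-spaces.
\end{enumerate}
\end{mthm}

Thus the joint laws of all Lipschitz functions on the product are
asymptotically determined by transport problems on single factors. For powers
of one space $(X,d,\mu)$, the ultrafilter can often be removed. For a cost
$\psi$ on $L^2_0(\mu)$ of at most quadratic growth, put
\[
 \cW(\psi):=\cG\Bigl(L^2\bigl([0,1];L^2_0(\mu)\bigr),\
 h\mapsto\int_0^1\psi(h_t)\,dt\Bigr).
\]
One may think of $\cW(\psi)$ as a space of Brownian paths, in which the
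distance from $w$ to $w'$ is $(\int\psi(\dot w-\dot w')\,dt)^{1/p}$.

\begin{thm}\label{thm:power}
Let $(X,d,\mu)$ be an mm-space of finite diameter. Then $n^{-1/(2p)}X_p^n$
converges weakly to $\cW(\psi_X)$, where
\[
 \psi_X(\zeta):=\sup\Bigl\{\int_Xf\zeta\,d\mu\Bigm|
 |f(x)-f(y)|\le d(x,y)^p\text{ for all }x,y\Bigr\}.
\]
For $p=1$, it suffices to assume $\int d(o,x)^2\,d\mu(x)<\infty$ for some
$o\in X$.
\end{thm}

In particular, the Hamming cubes $n^{-1/2}\{-1,1\}_1^n$ converge to
$\cG(L^2[0,1],\|\cdot\|_{L^1})$, the Wiener space with the total variation
distance. This is not a multiple of $\cP_{\Gamma^\infty}$; see
Proposition~\ref{prop:cube}.

If $\psi_X=0$, another scale is needed. Let $\Theta$ be the least concave
majorant on $[0,\infty)$ of
\[
 s\longmapsto\sup\bigl\{W_p(\mu,(1+\zeta)\mu)^p\bigm|
 \zeta\in L^2_0(\mu),\ \zeta\ge-1,\ \|\zeta\|_2^2\le s\bigr\}.
\]
The sequence $D_n:=(n\Theta(1/n))^{1/p}$ is nondecreasing. Let $z(\kappa)$ be
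the upper $\kappa$-quantile of the standard Gaussian measure on $\R$.

\begin{thm}\label{thm:scale}
Let $X$ be an mm-space of finite diameter. If $D_n$ is bounded, then so is
$\ObsDiam(X_p^n;-\kappa)$ for every $\kappa>0$. If $D_n\to\infty$, then the
following hold.
\begin{enumerate}
\item Every weak limit point of $D_n^{-1}X_p^n$ is a nontrivial Gaussian
pyramid. For $\kappa_0,\kappa_1>0$ with $\kappa_0+\kappa_1<1$,
\[
 \Sep(X_p^n;\kappa_0,\kappa_1)^p=(1+o(1))\,
 n\,\Theta\Bigl(\frac{(z(\kappa_0)+z(\kappa_1))^2}{n}\Bigr).
\]
\item Let $p=2$. Some rescaling $t_nX_2^n$ converges weakly to
$\cP_{\Gamma^\infty}$ if and only if $D_{2n}/D_n\to1$. One may then take
$t_n=1/D_n$.
\end{enumerate}
\end{thm}

Part (2) parallels the classical description of the domain of attraction of
the normal law by slow variation.

Finally we consider the spaces of \cite{ShioyaZero}, with exact asymptotics in
place of two-sided bounds on the density. Let $X=[0,1]$ and $d\mu=\rho\,dx$.
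Assume that $\rho$ is bounded away from zero outside each neighborhood of a
point $a\in(0,1)$, and that $\rho(a\pm s)\sim b_\pm s^{\alpha_\pm}$ as
$s\downarrow0$, where $b_\pm,\alpha_\pm>0$. Put
\[
 \alpha_*:=\max\{\alpha_-,\alpha_+\},\qquad\beta:=\frac1{\alpha_*+1},\qquad
 \lambda:=\mu([0,a]),\qquad\ell(\zeta):=\int_0^a\zeta\,d\mu.
\]
Let $k_\pm:=(\beta b_\pm)^{-\beta}$ if $\alpha_\pm=\alpha_*$ and $k_\pm:=0$
otherwise, and define $\chi(\pm w):=\pm k_\pm w^\beta$ for $w\ge0$.

\begin{thm}\label{thm:zero}
For this space and $1<p<\infty$, we have the following weak limits.
\begin{enumerate}
\item If $p<2$ and $\alpha_*<1/(p-1)$, then $n^{1/2-1/p}X_p^n\to\cW(\psi)$
with
\[
 \psi(\zeta)=\int_0^1\Bigl|\int_0^x\zeta\,d\mu\Bigr|^p\rho(x)^{1-p}\,dx.
\]
\item If $p<2$ and $\alpha_*=1/(p-1)$, then
$n^{1/2-1/p}(\log n)^{-1/p}X_p^n\to\cW(\psi)$ with
$\psi=\frac12\beta^p(k_-^p+k_+^p)|\ell|^p$.
\item If $\alpha_*>\max\{p-1,1/(p-1)\}$, then
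$n^{\beta/2-1/(2p)}X_p^n\to\cW(\psi)$ with
\[
 \psi=|\ell|^{1+p\beta}\int_\R|\chi(w+1)-\chi(w)|^p\,dw.
\]
\item If $p=2$ and $\alpha_*=1$, then
$(\sigma^2\log n)^{-1/2}X_2^n\to\cP_{\Gamma^\infty}$ with
$\sigma^2=\frac18\lambda(1-\lambda)(k_-^2+k_+^2)$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:power} for $p=1$, this covers every range of
exponents in \cite{ShioyaZero} for which the observable diameter is unbounded.
In the other ranges no rescaling is needed, and the powers converge by
monotonicity. In case (4), the limit formula of \cite{OSLimit} gives
$\ObsDiam(X_2^n;-\kappa)\sim2\sigma z(\kappa/2)\sqrt{\log n}$.

Let us outline the proof. Sums of Kantorovich potentials show that the limit
contains the Gaussian pyramid. The opposite inclusion is the main point, and
it has three ingredients.

First, functions of bounded total influence and small oscillation in each
variable are expressed through asymptotically independent Gaussian
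polynomials. Decompositions of this kind on Gaussian spaces are due to Kane
\cite{Kane}, De and Servedio \cite{DS}, and Herry, Malicet, and Poly
\cite{HMP}; see also \cite{Jones}, and \cite{deJong} for the underlying
central limit theorem. We also need that convex functions of the gradients of
these polynomials are asymptotically constant, in the spirit of second-order
Poincar\'e inequalities \cite{Chatterjee}. This lets us freeze their
martingale differences at a typical point and obtain vectors of $H_\cU$.

Second, we take the infimum convolution of a Lipschitz function over a random
set of coordinates. This combines coordinatewise transport \cite{Marton} with
the Hamilton--Jacobi method of \cite{BGL,GRS}. It bounds the total influence,
and in the limit it gives the sharp Lipschitz bound along every
Cameron--Martin translation.

Third, a bound along translations has to be converted into membership in
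$\cG(H,\Lambda)$. Conditional expectations do not achieve this, since
orthogonal projections may increase $\Lambda$. We use the displacement
convexity of entropy \cite{McCann} instead.

\section{Preliminaries}

\begin{defn}[mm-space and Lipschitz order]
An \emph{mm-space} is a complete separable metric space with a Borel
probability measure. We always restrict it to the support of the measure. We
write $tX$ for $X$ with the metric multiplied by $t$, and $X\prec Y$ if there
is a $1$-Lipschitz measure-preserving map from $Y$ to $X$. The
\emph{$\ell^p$-product} of $(X_i,d_i,\mu_i)$ carries the product measure and
the metric $d(x,y):=(\sum_id_i(x_i,y_i)^p)^{1/p}$.
\end{defn}

\begin{defn}[Observable diameter and separation distance]
$\ObsDiam(X;-\kappa)$ is the supremum, over $1$-Lipschitz $f:X\to\R$, of the
least length of an interval that contains $f$ with probability at least
$1-\kappa$. $\Sep(X;\kappa_0,\kappa_1)$ is the supremum of the distances
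between two Borel sets of measures at least $\kappa_0$ and $\kappa_1$.
\end{defn}

\begin{defn}[Pyramid]
A \emph{pyramid} is a nonempty family of mm-spaces that is directed and
downward closed for $\prec$, and closed for Gromov's box distance. A directed
family \emph{generates} the pyramid obtained as the closure of the set of
spaces dominated by its members. We identify an mm-space with the pyramid
that it generates. \emph{Weak convergence} of pyramids is Kuratowski
convergence with respect to the box distance. The Euclidean Gaussian spaces
$\Gamma^k:=(\R^k,|\cdot|,\gamma^k)$ generate $\cP_{\Gamma^\infty}$.
\end{defn}

The space of pyramids is compact and metrizable. We use the following standard
facts; see \cite[Chapter~6]{ShioyaBook} and \cite{OSLimit}. The second follows
from the first by McShane extension.

\begin{prop}\label{prop:pyr}
Let $\cP$ be a pyramid.
\begin{enumerate}
\item The members of $\cP$ of the form $([-R,R]^N,\|\cdot\|_\infty,\nu)$ are
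dense in $\cP$, and for fixed $N,R$ the set of these $\nu$ is weakly closed.
If $Z_n\to\cP$ weakly, this set consists of the weak limits of the laws of
$1$-Lipschitz maps $Z_n\to[-R,R]^N$.
\item Let $X$ be an mm-space. Suppose that for every $\eps>0$ there are
$Z\in\cP$ and a Borel map $S:Z\to X$ whose law is within Prokhorov distance
$\eps$ of the measure of $X$, and such that $d(Sx,Sy)\le d(x,y)+\eps$ for
$x,y$ in a set of measure at least $1-\eps$. Then $X\in\cP$.
\end{enumerate}
\end{prop}

\begin{nota}[Convention on limits]
Up to the end of Section~\ref{sec:proof}, we fix $\cU$, take all limits in $n$
along $\cU$, and usually omit $n$. A sequence is called bounded if it is
bounded on a member of $\cU$. Constants $C$ do not depend on $n$.
By the \emph{diagonal argument} we mean the following. Suppose that each of
countably many increasingly strong requirements can be met for $\cU$-most
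$n$. For each $n$, meet the strongest feasible one among the first $n$. The
resulting sequence meets every requirement for $\cU$-most $n$. This shows, for
example, that $H_\cU$ is closed in the Hilbert ultraproduct of the $H_n$, and
hence complete.
\end{nota}

Let $\Omega$ be the disjoint union of the $X_i$, $i\in I_n$, with the measure
$m:=\sum_i\mu_i$. We regard $H_n$ as a subspace of $L^2(m)$, and write
$\|h\|_q$ for the norm in $L^q(m)$. For a function $f$ on $\Omega^k$, put
\[
 \Sigma f(x):=\sum_{i_1,\dots,i_k\in I_n}f(x_{i_1},\dots,x_{i_k})
 \qquad(x\in Y_n).
\]

\subsection{The transport cost}

For an mm-space $(X,d,\mu)$ of finite diameter $D$, let $\cK_X$ be the set of
pairs $(f,f')$ of $pD^{p-1}$-Lipschitz functions $X\to[0,D^p]$ such that
$f'(y)-f(x)\le d(x,y)^p$ for all $x,y$. It is convex and compact in
$L^2(\mu)\times L^2(\mu)$, and $f'\le f$ on it. For $\zeta\in L^2_0(\mu)$, put
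\begin{equation}\label{eq:dual}
 T_X(\zeta):=\max_{(f,f')\in\cK_X}
 \Bigl\{\int f'\zeta\,d\mu-\int(f-f')\,d\mu\Bigr\}.
\end{equation}
By Kantorovich duality, $T_X(\zeta)=W_p(\mu,(1+\zeta)\mu)^p$ if $\zeta\ge-1$.
We write $T_i:=T_{X_i}$ and extend $T$ to all of $H_n$ by
$T(h):=\sum_iT_i(h_i)$. This function is convex and nonnegative, vanishes at
$0$, and satisfies
\begin{equation}\label{eq:L1}
 |T(h)-T(h')|\le\delta_n^p\|h-h'\|_1.
\end{equation}
For $\eta>0$, the \emph{truncation} $h^\eta\in H_n$ is obtained by setting $h$
to zero where its absolute value exceeds $\eta/2$, and then subtracting the
mean on each $X_i$. We have
\begin{equation}\label{eq:trunc}
 \|h^\eta\|_\infty\le\eta,\qquad|h^\eta|\le|h|,\qquad
 \|h-h^\eta\|_1\le\frac{4|h|^2}\eta,\qquad
 |h-h^\eta|\le\frac{2\|h\|_4^2}\eta.
\end{equation}

\begin{lem}\label{lem:triangle}
If $\|h\|_\infty,\|h'\|_\infty\le\eta\le1/2$, then
\[
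 T\bigl((1-\eta)(h+h')\bigr)^{1/p}\le T(h)^{1/p}+T(h')^{1/p},\qquad
 T\bigl(-(1-\eta)h\bigr)\le T(h).
\]
\end{lem}

\begin{proof}
Let $\zeta\in L^2_0(\mu_i)$ with $\|\zeta\|_\infty\le\eta$. Leaving the mass
$(\eta+\zeta)\mu_i$ in place, we obtain
\[
 W_p\bigl((1+\zeta)\mu_i,(1+\zeta+(1-\eta)h_i)\mu_i\bigr)^p\le T_i(h_i).
\]
The choice $\zeta=-(1-\eta)h_i$ gives the second inequality. The choice
$\zeta=(1-\eta)h_i'$, with the triangle inequality and Minkowski's inequality,
gives the first.
\end{proof}

For a cost $\Lambda$, put $\omega(r):=\sup_{|h|\le r}\Lambda(h)^{1/p}$. It is
finite by subadditivity, and continuous since $\omega^p$ is convex and
vanishes at $0$.

\begin{lem}\label{lem:cost}
If $\Lambda_\cU$ is finite on every small sequence, then it is a cost on
$H_\cU$, and
\[
 \omega(r)^p=\lim_n\ \sup_{|h|\le r}T(h)
 =\lim_n\ \sup_{|h|\le r,\ h\ge-1}T(h).
\]
\end{lem}

\begin{proof}
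By \eqref{eq:L1} and \eqref{eq:trunc}, truncation at level $\delta_n^{p/2}$
turns a bounded sequence into a small one, does not increase its norm, and
changes $T$ by $o(1)$. Hence the two limits agree and are attained by a small
sequence, so they are finite. A convex function that is bounded on a ball is
Lipschitz on the ball of half the radius. Thus the functions $T$ are uniformly
Lipschitz on each ball, and $\Lambda_\cU$ is a well-defined continuous convex
function on $H_\cU$. Evenness and subadditivity follow from
Lemma~\ref{lem:triangle}.
\end{proof}

\subsection{Gradients on a product}

Expectations on $Y_n$ refer to the product measure, and $\E_i$ is integration
in $x_i$. Let $x'$ be an independent copy of $x$. For a function $U$ on $Y_n$,
we denote by $U^{(i)}$ its value after $x_i$ is replaced by $x_i'$. The
gradient $\nabla U(x)\in H_n$ has as its $i$-th component the function
$U-\E_iU$ of the $i$-th variable, the other variables being fixed at $x$.
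This component does not depend on $x_i$. If $U=\sum_{S\subset I_n}U_S$ is the
orthogonal Hoeffding decomposition, the \emph{total influence} is
\[
 \Inf(U):=\E|\nabla U|^2=\sum_S|S|\,\E U_S^2.
\]
We use the Efron--Stein inequality \cite{ES} in the form
$\Var U\le\sum_i\E(U-U^{(i)})_+^2$.

When $I_n$ is linearly ordered, we define $\Delta U(x)\in H_n$ by
$(\Delta U)_i:=\E[(\nabla U)_i\mid x_j,\ j<i]$. These are the martingale
differences of $U$, so that $\E\ip{\Delta U}{\Delta U'}$ is the covariance of
$U$ and $U'$.

\section{Gaussian pyramids}

In this section $\Lambda$ is a cost on a Hilbert space $H$, and
$\Lambda^*(\theta):=\sup_h(\ip\theta h-\Lambda(h))$. Since $\Lambda_V$ is
finite and convex,
\begin{equation}\label{eq:LV}
 \Lambda_V(v)=\sup_{\theta\in V}\bigl(\ip\theta v-\Lambda^*(\theta)\bigr).
\end{equation}

\subsection{A criterion for inclusion}

\begin{lem}\label{lem:criterion}
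Let $\cP$ be a pyramid. Suppose that for all $\theta_1,\dots,\theta_N\in H$
with $\Lambda^*(\theta_j)<\infty$ and every $\eps>0$, there are $Z\in\cP$ and
a Borel map $S:Z\to\R^N$ with the following properties. The law of $S$ is
within Prokhorov distance $\eps$ of the centered Gaussian law with covariance
$(\ip{\theta_j}{\theta_l})_{j,l}$, and
\[
 S_j(y)-S_j(x)\le d(x,y)^p+\Lambda^*(\theta_j)+\eps\qquad(1\le j\le N)
\]
for $x,y$ in a set of measure at least $1-\eps$. Then
$\cG(H,\Lambda)\subset\cP$.

In particular, $\cG(H,\Lambda)\subset\cG(H',\Lambda')$ if one can always find
$\theta_j'\in H'$ whose Gram matrix is within $\eps$ of that of the
$\theta_j$ and which satisfy
$(\Lambda')^*(\theta_j')\le\Lambda^*(\theta_j)+\eps$.
\end{lem}

\begin{proof}
Fix $V$. By \eqref{eq:LV}, we may assume that $V$ is spanned by vectors at
which $\Lambda^*$ is finite. Given $\eta>0$, take an open ball $B\subset V$
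centered at $0$ with $\gamma_V(B)>1-\eta$. Choose such vectors
$\theta_1,\dots,\theta_N$ that span $V$ and attain the supremum in
\eqref{eq:LV} up to $\eta$ on $2B$. Let $A$ be a linear left inverse of
$Jv:=(\ip{\theta_j}v)_j$. As $\eps\to0$, the law of $S$ tends to
$J_*\gamma_V$. Hence the law of $AS$ tends to $\gamma_V$, and $JAS-S\to0$ in
probability. For small $\eps$, we obtain
\[
 \Lambda_V(AS(y)-AS(x))\le d(x,y)^p+4\eta
\]
on a set of measure at least $1-3\eta$. Proposition~\ref{prop:pyr}(2) gives
$G_V\in\cP$. For the last assertion, let $V'$ be the span of the $\theta_j'$,
and take $Z=G_{V'}$ and $S_j=\ip{\theta_j'}\cdot$.
\end{proof}

\subsection{Approximation by cylinder functions}

The next lemma is a consequence of displacement convexity for general convex
costs \cite{McCann,Agueh}. What matters is that the bound depends neither on
the cost nor on the dimension.

\begin{lem}\label{lem:coupling}
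Let $c:\R^k\to[0,\infty)$ be convex with polynomial growth, and let
$\nu_0,\nu_1\le M\gamma^k$ be probability measures. Then there is an optimal
coupling $\pi$ of $\nu_0$ and $\nu_1$ for the cost $c(y-x)$ such that
$\int|y-x|^2\,d\pi\le8\log M$.
\end{lem}

\begin{proof}
Suppose first that the measures have compact support and that $c$ is smooth
and uniformly convex. By \cite{GM}, the optimal coupling is induced by an
essentially injective map $S(x)=x+\nabla c^*(\nabla f(x))$, where
$f(x)=\sup_y(f'(y)-c(y-x))$ is locally semiconvex. At almost every $x$ we have
$D^2f+B\ge0$, where $B:=D^2c(S(x)-x)>0$. Hence $DS=B^{-1}(B+D^2f)$ has
nonnegative real eigenvalues, and the midpoint map $S':=(\mathrm{id}+S)/2$
satisfies $\det DS'>0$ and $\det DS'\ge(\det DS)^{1/2}$.

The map $S'$ is also essentially injective. Indeed, suppose that two distinct
pairs $(x,y)$, $(x',y')$ in the support of the coupling satisfy $x+y=x'+y'$.
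Then $y'-x=y-x'$ is the midpoint of $y-x$ and $y'-x'$, and exchanging $y$ and
$y'$ strictly lowers the cost, which is impossible.

The change of variables formula \cite[Lemma~5.5.3]{AGS} now shows that the
entropy of $S'_*\nu_0$ relative to Lebesgue measure is at most the average of
those of $\nu_0$ and $\nu_1$. Adding the integrals of $|x|^2/2$, we obtain for
the entropy relative to $\gamma^k$
\[
 0\le\operatorname{Ent}(S'_*\nu_0)
 \le\frac{\operatorname{Ent}(\nu_0)+\operatorname{Ent}(\nu_1)}2
 -\frac18\int|S(x)-x|^2\,d\nu_0.
\]
Since $\operatorname{Ent}(\nu_j)\le\log M$, the assertion follows in this case.

In general, condition the measures on large balls, mollify $c$, and add
$\eps|\cdot|^2$. The costs are uniformly integrable because of the Gaussian
bound on the marginals. Hence any weak limit of the resulting couplings is
optimal for $c$, and it satisfies the required bound.
\end{proof}

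Let $\gamma$ be the standard Gaussian product measure on $\R^\N$. For fixed
$R>0$ and for $\tau>0$, put $\tau^*:=\max_{0\le r\le2R}(\tau r-r^p)$. Then
\begin{equation}\label{eq:tau}
 \sup_{\tau\in\mathbb Q,\ \tau>0}(\tau r-\tau^*)=r^p\quad(0\le r\le2R),
 \qquad\lim_{\tau\downarrow0}\frac{\tau^*}\tau=0.
\end{equation}

\begin{prop}\label{prop:cylinder}
Let $\Lambda$ be a cost on $\ell^2$, and let $\Phi:\R^\N\to[-R,R]^N$ be a
Borel map. Assume that for every $v\in\ell^2$,
\[
 \|\Phi(g+v)-\Phi(g)\|_\infty^p\le\Lambda(v)
 \quad\text{for $\gamma$-a.e.\ }g.
\]
Then $([-R,R]^N,\|\cdot\|_\infty,\Phi_*\gamma)\in\cG(\ell^2,\Lambda)$.
The same holds with $\R^k$ in place of both $\R^\N$ and $\ell^2$.
\end{prop}

\begin{proof}
Take subgradients of $\Lambda$ at a dense sequence of points. After a change
of orthonormal basis, each of them is finitely supported. Put
$\Lambda_k(v):=\Lambda_{\R^k}(v_1,\dots,v_k)$. By \eqref{eq:LV},
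$\Lambda_k\uparrow\Lambda$ on $\ell^2$. Let $\mathcal A$ be the set of pairs
$(f,f')$ of bounded Borel functions that, for some $k$, depend only on the
first $k$ coordinates and satisfy $f'(y)-f(x)\le\Lambda_k(y-x)$ everywhere.
This set is convex.

Fix a component $\Phi^j$ and $\tau>0$, and put $u:=\tau\Phi^j$ and
$u':=u-\tau^*$. Then $u'(g+v)-u(g)\le\Lambda(v)$ a.e.\ for each $v$. We claim
that $(u,u')$ is in the closure of $\mathcal A$ in
$L^1(\gamma)\times L^1(\gamma)$. If not, there are
$\rho,\rho'\in L^\infty(\gamma)$ such that
\begin{equation}\label{eq:separate}
 \int(u'\rho'-u\rho)\,d\gamma>
 s:=\sup_{\mathcal A}\int(f'\rho'-f\rho)\,d\gamma.
\end{equation}
The set $\mathcal A$ contains $(c,c)$ for every constant $c$, and $(f,0)$ and
$(0,-f)$ for every bounded cylinder function $f\ge0$. Hence $\rho$ and $\rho'$
are nonnegative and have the same integral, which we normalize to be $1$.

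By Kantorovich duality, the optimal $\Lambda_k$-cost between the projections
of $\rho\gamma$ and $\rho'\gamma$ to $\R^k$ is at most $s$. Apply
Lemma~\ref{lem:coupling} and let $k\to\infty$ along a subsequence. We obtain a
coupling $\pi$ of $\rho\gamma$ and $\rho'\gamma$ with
$\int|y-x|^2\,d\pi<\infty$ and $\int\Lambda_k(y-x)\,d\pi\le s$ for every $k$.
Thus $y-x\in\ell^2$ almost surely, and $\int\Lambda(y-x)\,d\pi\le s$.

Let $O_tf(x):=\int f(e^{-t}x+\sqrt{1-e^{-2t}}\,g)\,d\gamma(g)$, $t>0$. For each
$v$ and a.e.\ $x$,
\[
 O_tu'(x+v)-O_tu(x)\le\Lambda(e^{-t}v)\le\Lambda(v).
\]
By the Cameron--Martin theorem, the left-hand side is continuous in
$v\in\ell^2$ for every $x$. So for a.e.\ $x$ the inequality holds for all $v$
at once. Integrating with respect to $\pi$ and letting $t\downarrow0$
contradicts \eqref{eq:separate}. This proves the claim.

Let $\eta>0$. By \eqref{eq:tau} and the claim for finitely many $\tau$, there
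are $k$ and a set $E$ with $\gamma(E)\ge1-\eta$ such that
$\|\Phi(y)-\Phi(x)\|_\infty^p\le\Lambda_k(y-x)+\eta$ for $x,y\in E$. The
functions
\[
 y\longmapsto\inf_{x\in E}\bigl(\Phi^j(x)+\Lambda_k(y-x)^{1/p}\bigr),
\]
truncated to $[-R,R]$, are $1$-Lipschitz on $G_{\R^k}$ and differ from
$\Phi^j$ by at most $\eta^{1/p}$ on $E$. Letting $\eta\to0$ completes the
proof.
\end{proof}

\subsection{Separation distance}

\begin{lem}\label{lem:sep}
If $Z_n\to\cG(H,\Lambda)$ weakly, $\kappa_0,\kappa_1>0$, and
$\kappa_0+\kappa_1<1$, then
\[
 \Sep(Z_n;\kappa_0,\kappa_1)\to\omega\bigl(z(\kappa_0)+z(\kappa_1)\bigr).
\]
If $\omega(r)=r$ for all $r$, then
$\Gamma^1\in\cG(H,\Lambda)\subset\cP_{\Gamma^\infty}$.
\end{lem}

\begin{proof}
Put $r:=z(\kappa_0)+z(\kappa_1)>0$. By the limit formula for the separation
distance \cite{OSLimit} and the continuity of $\omega$, it is enough to prove
$\sup_V\Sep(G_V;\kappa_0,\kappa_1)=\omega(r)$. By the Gaussian isoperimetric
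inequality, two subsets of $V$ of measures at least $\kappa_0$ and $\kappa_1$
are at Euclidean distance at most $r$. Since
$\Lambda_V(v)\le\omega(|v|)^p$, the upper bound follows. If
$0\le D<\omega(r)$, the closed convex symmetric set $\{\Lambda\le D^p\}$
misses a vector of norm at most $r$. Hence there is a unit vector $e$ such
that $|\ip e\cdot|<r$ on this set. The function
$\phi(t):=\Lambda_{\R e}(te)^{1/p}$ then satisfies $\phi(t)\ge D$ for $t\ge r$,
and two half-lines give the lower bound.

Suppose that $\omega(r)=r$ for all $r$. Then $G_V\prec\Gamma^{\dim V}$.
Taking $D=r-\eps$ above, we have $\phi(t)\ge\phi(r)-\phi(r-t)\ge t-\eps$ on
$[0,r]$. Since $r$ and $\eps$ are arbitrary, Proposition~\ref{prop:pyr}(2)
gives $\Gamma^1\in\cG(H,\Lambda)$.
\end{proof}

\section{The lower inclusion}

From here to the end of Section~\ref{sec:upper}, we assume that
$\Lambda:=\Lambda_\cU$ is finite, and we denote by $\cP$ the limit of $Y_n$
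along $\cU$.

\begin{prop}\label{prop:lower}
$\cG(H_\cU,\Lambda)\subset\cP$.
\end{prop}

\begin{proof}
Let $\theta$ be a small sequence with $\Lambda^*(\theta)<\infty$, and let
$\eps>0$. We first show that
\begin{equation}\label{eq:moreau}
 \lim_n\ \sup_{h\in H_n}\bigl(\ip\theta h-T(h)-\eps|h|^2\bigr)
 \le\Lambda^*(\theta).
\end{equation}
The supremum may be restricted to $|h|\le|\theta|/\eps$. By \eqref{eq:L1} and
\eqref{eq:trunc}, truncation at level $(\delta_n^p+\|\theta\|_\infty)^{1/2}$
makes such a sequence small and changes $\ip\theta h-T(h)$ by $o(1)$. This
proves \eqref{eq:moreau}.

Regard an element of $\prod_i\cK_{X_i}$ as a pair $(f,f')$ of functions on
$\Omega$, and let $\bar f'$ be the projection of $f'$ to $H_n$. By
\eqref{eq:dual} and the minimax theorem, the supremum in \eqref{eq:moreau}
equals
\[
 \min_{(f,f')}\Bigl(\int(f-f')\,dm+\frac{|\theta-\bar f'|^2}{4\eps}\Bigr).
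\]
Take a minimizing pair. Summing its defining inequalities gives
\[
 \Sigma\bar f'(y)-\Sigma\bar f'(x)\le d(x,y)^p+\Sigma(f-f')(x).
\]
The last term has mean at most $\Lambda^*(\theta)+o(1)$. Its variance is at
most $\delta_n^p$ times its mean, because $0\le f-f'\le\delta_n^p$. Moreover,
$\E(\Sigma\theta-\Sigma\bar f')^2\le4\eps\Lambda^*(\theta)+o(1)$. Since $\eps$
is arbitrary, Chebyshev's inequality shows the following. For every $\eta>0$
and $\cU$-most $n$,
\[
 \Sigma\theta(y)-\Sigma\theta(x)\le d(x,y)^p+\Lambda^*(\theta)+\eta
\]
on a set of measure at least $1-\eta$.

For finitely many such $\theta_j$, the Lindeberg central limit theorem shows
that $(\Sigma\theta_j)_j$ converges in law to the centered Gaussian vector
with covariance $(\ip{\theta_j}{\theta_l})_{j,l}$. The proof of
Lemma~\ref{lem:criterion} therefore gives, for each $V$ and $\cU$-most $n$,
maps $Y_n\to G_V$ as in Proposition~\ref{prop:pyr}(2), with any prescribed
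error. Compose these maps with a $1$-Lipschitz map $G_V\to[-R,R]^N$ and apply
McShane extension. Proposition~\ref{prop:pyr}(1) then yields $G_V\in\cP$.
\end{proof}

\section{Gaussian coordinates}

The metrics of the factors play no role in this section. A sequence of Borel
functions $U$ on $Y_n$ is called \emph{tame} if $\sup|U|$ and $\Inf(U)$ are
bounded and the largest oscillation of $U$ in a single coordinate tends to
zero. Let $\cC$ be the set of smooth cylinder functions on $\R^\N$ that are
bounded together with each of their derivatives.

\begin{prop}\label{prop:coord}
Given countably many tame sequences, there are linear orders on the sets $I_n$
and sequences $P_1,P_2,\dots$ of centered functions on $Y_n$ with the
following properties.
\begin{enumerate}
\item All joint moments of $P:=(P_a)_a$ converge to those of $\gamma$.
\item Each given sequence $U$ satisfies
$\inf_{\phi\in\cC}\lim_n\E(U-\phi(P))^2=0$.
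\item For every $a$, we have $\sum_i\E|P_a-P_a^{(i)}|^4\to0$, and every moment
of each of
\[
 |\nabla P_a|,\quad|\Delta P_a|,\quad\sum_i|P_a-P_a^{(i)}|^2,\quad
 \sum_i|\Delta P_a-(\Delta P_a)^{(i)}|^2
\]
is bounded.
\item Let $V:=(\nabla P_a,\Delta P_a)_{a\le k}$. If $\psi_n$ are
differentiable convex functions on $H_n^{2k}$ with
$|\psi_n'(w)|\le C(1+|w|)$, then $\Var\psi_n(V)\to0$.
\end{enumerate}
\end{prop}

The family $(P_a)$ may be finite. In that case $\R^\N$ and $\ell^2$ are to be
read as a Euclidean space, here and in the next section.

\subsection{Primitive kernels}

Suppose that the indices $i\in I_n$ carry distinct labels in $[0,1)$, and
order them by their labels. For a dyadic interval $B$, let $\Omega_B$ be the
union of the $X_i$ with label in $B$.

\begin{defn}[Kernel]
Let $B_1<\dots<B_k$ be disjoint dyadic intervals, independent of $n$. A
\emph{kernel} on these intervals is a sequence of bounded Borel functions $f$
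on $\Omega^k$, supported in $\Omega_{B_1}\times\dots\times\Omega_{B_k}$, such
that $f$ has mean zero in each variable on each $X_i$, the norm
$\|f\|_{L^2(m^k)}$ is bounded, and
\begin{equation}\label{eq:kernel}
 \sup_{y_J\in\Omega^J}\|f(y_J,\cdot)\|_{L^2(m^{J^c})}\to0
 \qquad(\varnothing\ne J\subset\{1,\dots,k\}).
\end{equation}
The kernel is \emph{primitive} if, for each nonempty proper subset $J$, its
norm as an operator $L^2(m^J)\to L^2(m^{J^c})$ tends to zero.
\end{defn}

For a kernel $f$ we have $\E(\Sigma f)^2=\|f\|_2^2$. If $f$ and $f'$ are
kernels on disjoint sets of intervals, then $f\otimes f'$ is a kernel after
reordering the variables, and $\Sigma(f\otimes f')=\Sigma f\cdot\Sigma f'$.

\begin{lem}\label{lem:primitive}
Every kernel can be approximated, in the seminorm $\lim_n\|\cdot\|_2$, by
finite sums of tensor products of primitive kernels.
\end{lem}

\begin{proof}
We use induction on $k$. By the diagonal argument, the kernels on fixed
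intervals form a Hilbert space modulo null sequences. Let $f$ be orthogonal to
all tensor products of primitive kernels. It suffices to show that $f$ is
primitive, for then it is orthogonal to itself. By induction, $f$ is
orthogonal to every product of two kernels on complementary sets of intervals.
Let $A:L^2(m^J)\to L^2(m^{J^c})$ be the operator defined by $f$, and choose a
unit vector $w$ with $\|Aw\|_2\ge\|A\|/2$. By the Cauchy--Schwarz inequality
and \eqref{eq:kernel}, both $Aw$ and $A^*Aw$ are kernels. Hence
\[
 \|Aw\|_2^4\le\|A^*Aw\|_2^2=\ip f{A^*Aw\otimes Aw}\to0.\qedhere
\]
\end{proof}

\subsection{Diagram estimates}

Let $f_1,\dots,f_r$ be kernels. Partition the set of all their variables into
classes $K$ of size at least two, each containing at most one variable of each
kernel. Let $\lambda_K$ be a measure on $\Omega^K$ all of whose
one-dimensional marginals equal $m$. We call
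$\int\prod_af_a\,d\bigotimes_K\lambda_K$ a \emph{diagram}. It is a
\emph{pairing} if every class has size two and every $\lambda_K$ is carried by
the diagonal. A pairing defines a multigraph whose vertices are the kernels.

\begin{lem}\label{lem:diagram}
Every diagram is bounded. It tends to zero if some class has size at least
three. A pairing of primitive kernels tends to zero if its multigraph has a
component with at least three vertices.
\end{lem}

\begin{proof}
Apply H\"older's inequality to the classes in order of increasing size. This
bounds the diagram by a product of mixed norms of the $f_a$. The exponents
$2\le q_1\le\dots\le q_k$ of one such norm, listed from the innermost
variable, are the sizes of the corresponding classes. By H\"older's inequality
again, a mixed norm is log-convex in $(1/q_1,\dots,1/q_k)$. This vector is a
convex combination of the vectors $(\frac12,\dots,\frac12,0,\dots,0)$, in
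which $(\frac12,\dots,\frac12)$ has weight $2/q_k$. That vector gives
$\|f_a\|_2$, and the others give the quantities in \eqref{eq:kernel}. This
proves the first two assertions.

For the third, order the vertices so that one of them has both an earlier and
a later neighbor. View each kernel as an operator from the variables shared
with earlier vertices to those shared with later ones. The pairing is the
composition of these operators, each tensored with an identity. All their
norms are bounded, and one of them tends to zero.
\end{proof}

We use the lemma as follows. Assign to each variable of $f_1,\dots,f_r$ one of
finitely many independent copies $x,x',\dots$ of the random point of $Y_n$.
Give each variable an index $i\in I_n$, and evaluate it at the $i$-th
coordinate of its copy. Consider
\begin{equation}\label{eq:sum}
 \sum_{\text{indices}}\E\prod_{a=1}^rf_a,
\end{equation}
where certain indices may be required to be equal. Sort the terms according to
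the partition that records which indices coincide. A term vanishes if a class
is a singleton, by the mean zero condition, or if a class contains two
variables of one kernel, by the condition on the support. For each remaining
partition, remove by inclusion--exclusion the restriction that different
classes have different indices. This gives one diagram for that partition,
together with diagrams in which classes have been merged; the latter tend to
zero. A class of two variables assigned to different copies gives zero.
Consequently, \emph{up to $o(1)$, the sum \eqref{eq:sum} is the sum of the
pairings that respect the required equalities and pair only variables assigned
to the same copy}. In particular it is bounded.

\subsection{Construction of the coordinates}

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
Let $U^1,U^2,\dots$ be the given sequences, and choose the labels
independently and uniformly at random. Let $U^{a,j}$ be the sum of the
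Hoeffding components $U^a_S$ for which the labels of $S$ lie in distinct
dyadic intervals of length $2^{-j}$. A set $S$ is omitted with probability at
most $\min\{1,|S|^22^{-j}\}\le|S|2^{-j/2}$. Hence the average over the labels
of
\[
 \sum_{a,j\ge1}2^{-a+j/4}\,\frac{\E(U^a-U^{a,j})^2}{1+\Inf(U^a)}
\]
is at most a universal constant. For each $n$, fix distinct labels for which
this bound holds. Then $\lim_n\E(U^a-U^{a,j})^2\le C_a2^{-j/4}$.

Group the components of $U^{a,j}$ by the set of intervals that they meet. This
writes $U^{a,j}-\E U^a$ as a sum of at most $2^{2^j}$ functions $\Sigma f$,
with $f(x_{i_1},\dots,x_{i_k})=U^a_{\{i_1,\dots,i_k\}}$. Each $f$ is a kernel.
Indeed, if some of its variables are fixed at $(x_i)_{i\in S_0}$, its squared
norm in the others is at most
\[
 \E\Bigl[\Bigl(\prod_{i\in S_0}(1-\E_i)U^a\Bigr)^2\Bigm|x_i,\ i\in S_0\Bigr],
\]
which tends to zero uniformly by the assumption on the oscillations. By
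Lemma~\ref{lem:primitive}, there are countably many primitive kernels $f$ such
that every $U^a$ is approximated by polynomials in the functions $\Sigma f$.

A joint moment of these functions has the form \eqref{eq:sum}. By
Lemma~\ref{lem:diagram}, only the pairings all of whose components have two
vertices survive. This is Wick's formula, so the limit moments are those of a
centered Gaussian family. Apply the Gram--Schmidt process for the limit
covariance, discarding null vectors, to obtain $P_1,P_2,\dots$. Then (1)
holds, and so $\E\phi(P)\to\int\phi\,d\gamma$ for all continuous cylinder
functions of polynomial growth. Since $\cC$ is dense in $L^2(\gamma)$, (2)
follows.

The gradient of $\Sigma f$ is the sum of the $k$ functions obtained by leaving
one variable of $f$ free. The function $\Delta\Sigma f$ is the one in which
the last variable is free. An integral over a free variable can be written as
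a sum over its index of expectations in a new copy of $x$. Hence all moments
in (3) are finite linear combinations of sums \eqref{eq:sum}, and are bounded.
In $\sum_i\E|P_a-P_a^{(i)}|^4$, four indices are required to be equal, so no
pairing occurs. This proves (3).

For (4), put $M:=\sum_{i,j}\ip{V-V^{(i)}}{V-V^{(j)}}^2$. Then $\E M$ is a
finite linear combination of sums \eqref{eq:sum} with four primitive kernels.
The two inner products join the first kernel to the second and the third to
the fourth, and the index $i$ joins the first to the third. Every pairing that
occurs is thus connected, so $\E M\to0$. The Hilbert--Schmidt norm of
$\sum_i(V-V^{(i)})^{\otimes2}$ is $M^{1/2}$. By the Efron--Stein inequality
and convexity,
\[
 \Var\psi_n(V)\le\E\sum_i\ip{\psi_n'(V)}{V-V^{(i)}}^2
 \le\E\bigl[|\psi_n'(V)|^2M^{1/2}\bigr]\to0.\qedhere
\]
\end{proof}

\section{The upper inclusion}\label{sec:upper}

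\subsection{Random infimum convolution}

Let $F:Y_n\to[-R,R]$ be a sequence of $1$-Lipschitz functions, and let
$\tau>0$. For $S\subset I_n$, define the continuous function
\[
 Q_S(y):=\inf\{\tau F(x)+d(x,y)^p\mid x_i=y_i\text{ for }i\notin S\}.
\]
For $0\le s\le1$, let $u_s$ be the average of $Q_S$ over the random set $S$
that contains each index independently with probability $s$. Then $u_s$ is
nonincreasing in $s$, its oscillation in each coordinate is at most
$\tau\delta_n$, and
\begin{equation}\label{eq:us}
 \tau F-\tau^*\le u_s\le u_0=\tau F.
\end{equation}

\begin{lem}\label{lem:one}
There are functions $e_{i,s}\ge0$ on $Y_n$ with
$\sum_ie_{i,s}=-\partial_su_s$ such that, whenever $\zeta\in L^2_0(\mu_i)$ and
$\|\zeta\|_\infty\le\eps\le1$,
\[
 \E_i[u_s\,\zeta(x_i)]\le T_i(\zeta)+(1+\eps)\E_ie_{i,s}
 \quad\text{everywhere on }Y_n.
\]
\end{lem}

\begin{proof}
Let $u^0$ and $u^1$ be the averages of $Q_{S\setminus\{i\}}$ and
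$Q_{S\cup\{i\}}$, and put $e_{i,s}:=u^0-u^1\ge0$. Differentiating the product
law of $S$ gives the formula for $\partial_su_s$. If $x$ and $y$ differ only
in the $i$-th coordinate, then $u^1(y)\le u^0(x)+d_i(x_i,y_i)^p$. Integrating
this with respect to an optimal coupling of $\mu_i$ and $(1+\zeta)\mu_i$ gives
$\E_i[u^1\zeta(x_i)]\le T_i(\zeta)+\E_ie_{i,s}$. It remains to note that
$u_s=u^1+(1-s)e_{i,s}$.
\end{proof}

\begin{lem}\label{lem:tame}
For $0\le s<t\le1$, the sequence $U_{s,t}:=\int_s^tu_r\,dr$ is tame.
\end{lem}

\begin{proof}
If $\|h\|_\infty\le1$, we can divide $I_n$ into at most $1+|h|^2$ groups on
each of which $h$ has squared norm at most $2$. Since $T$ is a sum over the
coordinates, Lemma~\ref{lem:cost} gives $T(h)\le C(1+|h|^2)$. Put
$A:=\max\{1,\Inf(u_r)^{1/2}\}$, and apply Lemma~\ref{lem:one} to the
components of $\nabla u_r/A$, which are bounded by $\tau\delta_n\le1$. Summing
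and taking expectations, we obtain
\[
 \Inf(u_r)/A\le2C-2\partial_r\E u_r.
\]
Thus $\int_0^1\Inf(u_r)^{1/2}\,dr\le1+2C+2\tau^*$. As $\Inf^{1/2}$ is a
seminorm, $\Inf(U_{s,t})$ is bounded. The other conditions have already been
noted.
\end{proof}

\subsection{Freezing the martingale differences}

Now let $F=(F^1,\dots,F^N):Y_n\to[-R,R]^N$ be $1$-Lipschitz. Apply
Proposition~\ref{prop:coord} to the sequences $U_{s,t}$ for all components
$F^j$ and all rational $\tau,s,t$. For a uniformly bounded sequence $U$,
define $[U]\in L^\infty(\gamma)$ by
\[
 \int[U]\,\phi\,d\gamma=\lim_n\E[U\phi(P)]\qquad(\phi\in\cC).
\]
This map is linear, preserves order, and fixes constants. If $U$ has the
approximation property in Proposition~\ref{prop:coord}(2), then
\begin{equation}\label{eq:isometry}
 \lim_n\E(U-\phi(P))^2=\int([U]-\phi)^2\,d\gamma\qquad(\phi\in\cC).
\end{equation}
By \eqref{eq:tau} and \eqref{eq:us}, $U_{0,1}/\tau$ approximates $F^j$
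uniformly as $\tau\downarrow0$, so $F^j$ has this property. Hence the law of
$F$ converges to $\Phi_*\gamma$, where $\Phi:=([F^j])_j$.

For $\eps\in\{1,\frac12,\frac13,\dots\}$ and $\xi\in H_n$, put
\[
 \cE_\eps(\xi):=\max\bigl\{\ip\xi h-T(h)-\eps|h|^2\bigm|
 h\in H_n,\ \|h\|_\infty\le\eps\bigr\}.
\]
This is the conjugate of a uniformly convex function. It is therefore convex
and differentiable, and its gradient $\cE_\eps'(\xi)$ is the maximizer. The
map $\cE_\eps'$ is $1/(2\eps)$-Lipschitz, vanishes at $0$, and acts separately
on each component. For a finitely supported real sequence $\theta$, write
$\theta\cdot\Delta P:=\sum_a\theta_a\Delta P_a$ and
\[
 L_\eps(\theta):=\lim_n\E\,\cE_\eps(\theta\cdot\Delta P).
\]
By Proposition~\ref{prop:coord}, we have
\begin{equation}\label{eq:typical}
 \cE_\eps(\theta\cdot\Delta P)\to L_\eps(\theta),\qquad
 |\theta\cdot\Delta P|^2\to|\theta|^2,\qquad\|\Delta P_a\|_4\to0
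\end{equation}
in $L^2$. For the last of these we use
$\E\|\Delta P_a\|_4^4\le\sum_i\E|P_a-P_a^{(i)}|^4$. By the diagonal argument,
there are points $x^*\in Y_n$ at which \eqref{eq:typical} holds for all
$\eps$, all $a$, and all rational $\theta$, and hence by continuity for all
$\theta$. By the last inequality in \eqref{eq:trunc}, the vectors
$\xi_a:=\Delta P_a(x^*)$ differ by $o(1)$ from small sequences. They form an
orthonormal system in $H_\cU$.

Fix $h\in H_\cU$ and put $v:=(\ip h{\xi_a})_a\in\ell^2$. Using $h$ as a
competitor in the definition of $\cE_\eps(\theta\cdot\Delta P(x^*))$, we obtain
\begin{equation}\label{eq:Llower}
 L_\eps(\theta)\ge\theta\cdot v-A_\eps,\qquad
 A_\eps:=\Lambda(h)+\eps|h|^2.
\end{equation}

\begin{lem}\label{lem:field}
For every $\eps$, $k$, and $\eta>0$, there are $\theta\in\R^k$ and
$w\in\ell^2$ such that
\[
 |w|^2\le A_\eps/\eps,\qquad\sum_{a\le k}|w_a-v_a|^2\le4\eta A_\eps,
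\]
and such that $b:=\cE_\eps'(\theta\cdot\Delta P)$ has the following properties.
For every $a$, we have $\ip b{\nabla P_a}\to w_a$ in $L^2$. Moreover,
$T(b)+\eps|b|^2$ converges in $L^2$ to a constant that is at most $A_\eps$.
\end{lem}

\begin{proof}
The functions $\theta\mapsto\E\,\cE_\eps(\theta\cdot\Delta P)$ on $\R^k$ have
uniformly Lipschitz gradients. Hence $L_\eps$ is $C^1$ and the gradients
converge. Let $\theta$ minimize
$L_\eps(\theta)-\theta\cdot v+\eta|\theta|^2$ on $\R^k$. Comparison with $0$
and \eqref{eq:Llower} give $\eta|\theta|^2\le A_\eps$.

The component $b_i$ depends only on the $x_j$ with $j<i$. We may therefore
define, for every $a$,
\[
 w_a:=\lim_n\E\ip b{\nabla P_a}=\lim_n\E\ip b{\Delta P_a}.
\]
For $a\le k$, we have $w_a=\partial_aL_\eps(\theta)=v_a-2\eta\theta_a$, which
gives the bound on $w_a-v_a$. For any $a$ and $r>0$, the difference quotient
\[
 r^{-1}\bigl(\cE_\eps(\theta\cdot\Delta P+r\nabla P_a)
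 -\cE_\eps(\theta\cdot\Delta P)\bigr)
\]
is within $r|\nabla P_a|^2/(4\eps)$ of $\ip b{\nabla P_a}$, and its variance
tends to zero by Proposition~\ref{prop:coord}(4). Letting $r\to0$ shows that
$\ip b{\nabla P_a}\to w_a$ in $L^2$. In the same way,
$\ip b{\Delta P_a}\to w_a$. Consequently,
\[
 T(b)+\eps|b|^2=\ip b{\theta\cdot\Delta P}-\cE_\eps(\theta\cdot\Delta P)
 \to\theta\cdot w-L_\eps(\theta)\le\theta\cdot v-L_\eps(\theta)\le A_\eps.
\]
Since $\E\ip{\Delta P_a}{\Delta P_{a'}}\to\delta_{aa'}$, Bessel's inequality
gives $|w|^2\le\lim_n\E|b|^2\le A_\eps/\eps$.
\end{proof}

\subsection{The Hamilton--Jacobi inequality}

Fix a component $F^j$ and a rational $\tau>0$, and put $\Psi_s:=[u_s]$. Since
$u_s$ is monotone and bounded, its Riemann sums in $s$ converge uniformly, and
so $[U_{s,t}]=\int_s^t\Psi_r\,dr$. For $w\in\ell^2$, put
$\hat w(g):=\sum_aw_ag_a$. The adjoint in $L^2(\gamma)$ of the directional
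derivative $\partial_w$ is
$\partial_w^*\varphi=\hat w\varphi-\partial_w\varphi$.

\begin{lem}\label{lem:HJ}
For every nonnegative $\varphi\in\cC$ and all rational $0\le s<t\le1$,
\begin{equation}\label{eq:HJ}
 \int(\Psi_t-\Psi_s)\varphi\,d\gamma
 +\int_s^t\!\!\int\Psi_r\,\partial_v^*\varphi\,d\gamma\,dr
 \le(t-s)\Lambda(h)\int\varphi\,d\gamma.
\end{equation}
\end{lem}

\begin{proof}
Take $b$ and $w$ from Lemma~\ref{lem:field}, and put
\[
 G:=\varphi(P),\qquad G_i:=\E_iG,\qquad Z_i:=G_i\,b_i(x_i),\qquad
 Z:=\sum_iZ_i.
\]
By Proposition~\ref{prop:coord}(3), $\max_i|G-G_i|\to0$ in $L^4$. Apply
Lemma~\ref{lem:one} with $\zeta=b_i$ and multiply by $G_i\ge0$. Sum over $i$,
take expectations, and integrate over $[s,t]$. Replacing $G_i$ by $G$ on the
right-hand side costs at most
\[
 \E\bigl[\max_i|G-G_i|\,\bigl(T(b)+2(u_s-u_t)\bigr)\bigr]=o(1).
\]
We obtain
\begin{equation}\label{eq:preHJ}
 \lim_n\E[U_{s,t}Z]\le(t-s)A_\eps\int\varphi\,d\gamma
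 +(1+\eps)\int(\Psi_s-\Psi_t)\varphi\,d\gamma.
\end{equation}

We next show that $\E Z^2$ is bounded. Since $\E_iZ_i=0$, we have
$\E Z_iZ_l=\E[(Z_i-\E_lZ_i)(Z_l-\E_iZ_l)]$ for $i\ne l$. Therefore
\begin{align*}
 \E Z^2&\le\sum_i\E Z_i^2+\sum_{i\ne l}\E(Z_i-Z_i^{(l)})^2\\
 &\le C\,\E\Bigl[|b|^2+\sum_l|b-b^{(l)}|^2+|b|^2\sum_l(G-G^{(l)})^2\Bigr].
\end{align*}
Here we used Jensen's inequality for $\E_i$ and the fact that $\|b_i\|_2$ does
not depend on $x_i$. The last expression is bounded by
Proposition~\ref{prop:coord}(3), because $\cE_\eps'$ and $\varphi$ are
Lipschitz.

For $\phi\in\cC$, exchanging $x_i$ and $x_i'$ and using that $b_i$ has mean
zero gives
\[
 \E[\phi(P)Z]=\sum_i\E\bigl[G_i\,b_i(x_i')\,(\phi(P^{(i)})-\phi(P))\bigr].
\]
Expand $\phi$ to first order at $P$. The remainders contribute at most
\[
 C(\E|b|^2)^{1/2}\Bigl(\sum_a\sum_i\E|P_a-P_a^{(i)}|^4\Bigr)^{1/2}=o(1),
\]
where $a$ runs over the finitely many variables of $\phi$. In the linear
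terms, integrate in $x_i'$ and replace $G_i$ by $G$, again with error $o(1)$.
This yields
\[
 \lim_n\E[\phi(P)Z]
 =\lim_n\sum_a\E\bigl[G\,\partial_a\phi(P)\ip b{\nabla P_a}\bigr]
 =\int\varphi\,\partial_w\phi\,d\gamma
 =\int\phi\,\partial_w^*\varphi\,d\gamma.
\]
By \eqref{eq:isometry} and the bound on $\E Z^2$, the left-hand side of
\eqref{eq:preHJ} equals $\int[U_{s,t}]\,\partial_w^*\varphi\,d\gamma$. This is
a bounded linear functional of $w$. For fixed $\eps$, let $k\to\infty$ and
$\eta\to0$ in Lemma~\ref{lem:field}. Then $w\to v$ weakly in $\ell^2$.
Finally, letting $\eps\to0$ gives \eqref{eq:HJ}.
\end{proof}

\begin{prop}\label{prop:upper}
$\cP\subset\cG(H_\cU,\Lambda)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:pyr}(1), it suffices to show that
$([-R,R]^N,\|\cdot\|_\infty,\Phi_*\gamma)$ belongs to $\cG(H_\cU,\Lambda)$.
By approximation, \eqref{eq:HJ} holds for all nonnegative functions in the
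Gaussian Sobolev space $W^{1,2}(\gamma)$. For nonnegative $\varphi\in\cC$, put
\[
 \varphi_r(g):=\varphi(g-rv)\exp\bigl(r\hat v(g)-r^2|v|^2/2\bigr).
\]
These functions belong to $W^{1,2}(\gamma)$ and have the same integral as
$\varphi$. The path $r\mapsto\varphi_r$ is $C^1$ in $L^2(\gamma)$, with
derivative $\partial_v^*\varphi_r$. Divide $[0,1]$ into equal intervals
$[s,t]$, apply \eqref{eq:HJ} to $\varphi_s$ on each of them, and sum by parts.
Since $\Psi_r$ is bounded and monotone, we obtain, as the mesh tends to zero,
\[
 \int\Psi_1\varphi_1\,d\gamma-\int\Psi_0\varphi_0\,d\gamma
 \le\Lambda(h)\int\varphi\,d\gamma.
\]
By the Cameron--Martin formula, this means that
$\Psi_1(g+v)-\Psi_0(g)\le\Lambda(h)$ for a.e.\ $g$. By \eqref{eq:us},
\[
 \tau\bigl(\Phi^j(g+v)-\Phi^j(g)\bigr)-\tau^*\le\Lambda(h).
\]
Take the supremum over $\tau$ using \eqref{eq:tau}, and apply the result to
both $h$ and $-h$. Then take the infimum over a minimizing sequence of $h$
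with the given $v$. We conclude that, for every $v\in\ell^2$ and a.e.\ $g$,
\[
 \|\Phi(g+v)-\Phi(g)\|_\infty^p\le
 \bar\Lambda(v):=\inf\{\Lambda(h)\mid\ip h{\xi_a}=v_a\text{ for all }a\}.
\]
The function $\bar\Lambda$ is a cost on $\ell^2$, which we identify with the
closed span of the $\xi_a$. For every finite-dimensional subspace $V$ of this
span, $\bar\Lambda_V=\Lambda_V$. Hence
$\cG(\ell^2,\bar\Lambda)\subset\cG(H_\cU,\Lambda)$, and
Proposition~\ref{prop:cylinder} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Main Theorem]
Part (1) follows from Lemma~\ref{lem:cost} and
Propositions~\ref{prop:lower} and~\ref{prop:upper}.

For (2), there is $r>0$ such that
$s_n:=\sup_{|h|\le r}T(h)^{1/p}\to\infty$. Let $\Lambda'$ be the function
$\Lambda_\cU$ associated with $s_n^{-1}Y_n$. It is at most $1$ on small
sequences with $|h^n|\le r$. Lemma~\ref{lem:triangle} with $\eta=1/4$ gives
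$\Lambda'(3h/2)\le2^p\Lambda'(h)$, so $\Lambda'$ is finite everywhere. By
Lemma~\ref{lem:cost}, it is a cost with $\omega(r)=1$. By (1) and the proof of
Lemma~\ref{lem:sep}, the limit of $s_n^{-1}Y_n$ contains a nontrivial space
$G_V$ with $\dim V=1$. Hence the limit of $Y_n$ contains $tG_V$ for every
$t>0$.

Given a finite mm-space, divide the line $V$ into intervals whose masses are
those of its points, and remove small neighborhoods of the endpoints. For
large $t$, the resulting map from $tG_V$ is $1$-Lipschitz on what remains. By
Proposition~\ref{prop:pyr}(2), the limit contains all finite mm-spaces, and
these are dense.
\end{proof}

\section{Product powers}

\subsection{Identification of the limit}

\begin{lem}\label{lem:identify}
Let $Y_n$ be the $n$-th $\ell^p$-power of $(X,d_n,\mu)$, where the diameter of
$d_n$ tends to zero. Let $1\le q<2$ and $q\le p$, and put
$\psi(\zeta):=(\max_{f\in K}\int f\zeta\,d\mu)^q$ for a compact symmetric set
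$K\subset L^2(\mu)$. Assume that, for every $\cU$ and every small sequence $h$,
\begin{equation}\label{eq:identify}
 \Lambda_\cU(h)=\lim_\cU\frac1n\sum_{i=1}^n\psi(\sqrt n\,h_i).
\end{equation}
Then $Y_n\to\cW(\psi)$ weakly. Condition \eqref{eq:identify} holds if
$d_n^p=n^{q/2-1}d^p$ for a bounded metric $d$ and
\begin{equation}\label{eq:expansion}
 T_X(\zeta)=\psi(\zeta)+o(\|\zeta\|_2^q)\qquad\text{as }\|\zeta\|_\infty\to0.
\end{equation}
\end{lem}

\begin{proof}
The last assertion follows from $n^{q/2-1}\sum_i\|h_i\|_2^q\le|h|^q$. Put
$L:=L^2([0,1];L^2_0(\mu))$ and $\Psi(h):=\int_0^1\psi(h_t)\,dt$. Embed $H_n$
isometrically in $L$ by sending $h$ to the step function with values
$\sqrt n\,h_i$. The orthogonal projection $\Pi_n$ onto $H_n$ does not increase
$\Psi$, by Jensen's inequality. Fix $\cU$. By Main Theorem, it suffices to
show that $\cG(H_\cU,\Lambda_\cU)=\cG(L,\Psi)$.

For $\theta\in L$, the sequence $(\Pi_n\theta)$ defines an element of $H_\cU$,
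since it is small when $\theta$ is bounded. This gives an isometric embedding
of $L$, and $\Lambda_\cU^*((\Pi_n\theta))\le\Psi^*(\theta)$ by
\eqref{eq:identify}. Lemma~\ref{lem:criterion} yields
$\cG(L,\Psi)\subset\cG(H_\cU,\Lambda_\cU)$.

Conversely, let $\theta$ be a small sequence with
$\Lambda_\cU^*(\theta)<\infty$. By Fenchel duality,
\begin{equation}\label{eq:fenchel}
 \min_{\theta'\in L}\Bigl(\Psi^*(\theta')+\frac{|\theta'-\theta|^2}{4\eps}\Bigr)
 =\max_{h\in L}\bigl(\ip\theta h-\Psi(h)-\eps|h|^2\bigr).
\end{equation}
The maximizer $h$ lies in $H_n$ and is bounded. Truncate it at level
$\eta:=(n^{-1/2}+\|\theta\|_\infty)^{1/2}$. By \eqref{eq:trunc}, the remainder
$k:=h-h^\eta$ is bounded in $L$ and satisfies $\ip\theta k\to0$ and
$\int_0^1\|k_t\|_1\,dt\le C/(\eta\sqrt n)\to0$. By compactness of $K$, for
every $\eps'>0$ we have
$\psi^{1/q}\le\eps'\|\cdot\|_2+C_{\eps'}\|\cdot\|_1$. Since $q<2$, it follows
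that $\Psi(k)\to0$. As $\Psi^{1/q}$ is a seminorm, the limit of
\eqref{eq:fenchel} is at most $\Lambda_\cU^*(\theta)$. Thus, for small $\eps$
and $\cU$-most $n$, the minimizer $\theta'$ is close to $\theta$ and satisfies
$\Psi^*(\theta')\le\Lambda_\cU^*(\theta)+\eps$. For finitely many sequences
$\theta$, the same $n$ can be used. Lemma~\ref{lem:criterion} gives the other
inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Up to constants, the functions $f$ in the definition of $\psi_X$ are those
with $(f,f)\in\cK_X$. Hence $T_X\ge\psi_X$. A maximizing pair in
\eqref{eq:dual} satisfies $\int(f-f')\,d\mu\le C\|\zeta\|_2$. By compactness
of $\cK_X$, its $L^2$-distance from the diagonal pairs in $\cK_X$ tends to
zero with $\|\zeta\|_2$. This proves \eqref{eq:expansion} with $q=1$, and
Lemma~\ref{lem:identify} applies.

Now let $p=1$ and $d(o,\cdot)\in L^2(\mu)$. Choose $\delta_n\to0$ such that
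$\delta_n\sqrt n\to\infty$ and $n\mu(d(o,\cdot)>\delta_n\sqrt n/2)\to0$, and
put $d_n:=\min\{d/\sqrt n,\delta_n\}$. The $\ell^1$-powers of $d_n$ and of
$d/\sqrt n$ agree on sets whose measures tend to $1$, so they have the same
weak limits. The set $K$ of $1$-Lipschitz functions vanishing at $o$ is
compact in $L^2(\mu)$. Cutting its elements off at $\pm\delta_n\sqrt n/2$
changes them by $o(1)$ in $L^2(\mu)$, uniformly. The Kantorovich--Rubinstein
formula therefore gives
$T_i(\zeta)=n^{-1/2}(\psi_X(\zeta)+o(1)\|\zeta\|_2)$, uniformly in
$\zeta\ge-1$. This implies \eqref{eq:identify}.
\end{proof}

\begin{prop}\label{prop:cube}
The cubes $(\{-1,1\}^n,n^{-1/2}\|\cdot\|_1)$ with the uniform measure converge
weakly to the pyramid generated by
$(\R^k,k^{-1/2}\|\cdot\|_1,\gamma^k)$, $k=1,2,4,\dots$. This pyramid is not a
multiple of $\cP_{\Gamma^\infty}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:power}, the limit is $\cG(L^2[0,1],\|\cdot\|_{L^1})$. The
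spaces in the statement are the $G_V$ for the subspaces $V$ of dyadic step
functions. They generate the limit by Lemma~\ref{lem:criterion}, because
conditional expectations preserve the unit ball of $L^\infty$.

Since $\omega(r)=r$, the only possible multiple is $\cP_{\Gamma^\infty}$
itself. Suppose that the limit contains $\Gamma^2$, and consider three unit
linear functions on $\R^2$ with sum zero. By Proposition~\ref{prop:pyr}(1) and
Gaussian concentration on the cube, there are $1$-Lipschitz functions
$F_1,F_2,F_3$ on the cubes with $\Var F_j\to1$ and $\Var(F_1+F_2+F_3)\to0$.
We have $\Inf(F_j)\le1$, so the Fourier--Walsh weight of $F_j$ in degrees at
least two tends to zero. The coefficients of degree one have absolute value at
most $n^{-1/2}$, and the sum of their squares tends to $1$. Hence
$F_j-\E F_j$ is within $o(1)$ in $L^2$ of $n^{-1/2}\sum_i\pm x_i$ for some
choice of signs. A sum of three signs is odd, so
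$\Var(F_1+F_2+F_3)\ge1-o(1)$. This is a contradiction.
\end{proof}

\subsection{The general scale}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
For the unscaled power $X_p^n$, we have
\[
 n\Theta(r^2/n)-2(\diam X)^p\le\sup_{|h|\le r,\ h\ge-1}T(h)\le n\Theta(r^2/n).
\]
The upper bound follows from concavity. For the lower bound, approximate
$\Theta(r^2/n)$ by a convex combination of two values of the function that it
majorizes, with weights $t$ and $1-t$. Use the two corresponding perturbations
on $\lfloor tn\rfloor$ and $\lfloor(1-t)n\rfloor$ coordinates. Thus, if
$t_n\to0$ and $t_nD_n$ is bounded, Main Theorem~(1) applies to $t_nX_p^n$, and
\begin{equation}\label{eq:omega}
 \omega(r)^p=\lim_\cU t_n^p\,n\Theta(r^2/n).
\end{equation}
Here we used that $\Theta(r^2s)$ lies between $\Theta(s)$ and $r^2\Theta(s)$.

If $D_n$ is bounded, then $t_nX_p^n$ converges to a point for every $t_n\to0$,
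so the observable diameters are bounded. If $D_n\to\infty$, take $t_n=1/D_n$.
Then $\omega(r)>0$ for all $r>0$ and all $\cU$, and (1) follows from
Lemma~\ref{lem:sep}.

Let $p=2$. If $t_nX_2^n\to\cP_{\Gamma^\infty}$, then (1) and
Lemma~\ref{lem:sep} give $t_n^2n\Theta(r^2/n)\to r^2$. The values $r^2=1$ and
$r^2=1/2$ show that $D_{2n}/D_n\to1$. Conversely, assume this condition. Since
$\Theta(s)/s$ is monotone, we have $\Theta(r^2/n)/\Theta(1/n)\to r^2$ for
every $r$, and $D_{\lfloor n/k\rfloor}/D_n\to1$ for every $k$. By
\eqref{eq:omega} and Lemma~\ref{lem:sep}, every limit point $\cP$ of
$D_n^{-1}X_2^n$ satisfies $\Gamma^1\in\cP\subset\cP_{\Gamma^\infty}$. In
particular, there are $1$-Lipschitz functions on $D_n^{-1}X_2^n$ whose laws
converge to $\gamma^1$. Using these on $k$ disjoint groups of
$\lfloor n/k\rfloor$ coordinates gives $(1+o(1))$-Lipschitz maps to the
Euclidean space $\R^k$ whose laws converge to $\gamma^k$. Thus
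$\Gamma^k\in\cP$ for every $k$, which proves (2).
\end{proof}

\subsection{A power-type interior zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The quantile function $Q$ of $\mu$ is absolutely continuous, with
$Q'=1/(\rho\circ Q)$. The assumptions on $\rho$ give
\[
 Q'(\lambda+w)\le C|w|^{\beta-1},\qquad
 Q'(\lambda+w)=\chi'(w)+o(|w|^{\beta-1})\quad(w\to0).
\]
Let $\|\zeta\|_\infty\to0$, and put $e:=\|\zeta\|_2>0$ and
$A(u):=\int_0^{Q(u)}\zeta\,d\mu$. Then
\[
 |A|\le e,\qquad|A'|\le\|\zeta\|_\infty,\qquad
 |A(u)-\ell(\zeta)|\le e|u-\lambda|^{1/2}.
\]
Since the monotone coupling is optimal,
\begin{equation}\label{eq:quantile}
 T_X(\zeta)=\int_0^1|Q(u+A(u))-Q(u)|^p(1+A'(u))\,du.
\end{equation}

In case (1), $Q'\in L^p$. The maps $u\mapsto u+tA(u)$, $0\le t\le1$, tend
uniformly to the identity and are uniformly bi-Lipschitz. Hence
$\int_0^1Q'(u+tA(u))\,dt\to Q'$ in $L^p$, and
\[
 T_X(\zeta)=\int_0^1|AQ'|^p\,du+o(e^p)=\psi(\zeta)+o(e^p).
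\]
The operator $\zeta\mapsto A\in C[0,1]$ is compact, so
Lemma~\ref{lem:identify} applies with $q=p$.

In case (3), $q:=1+p\beta<\min\{2,p\}$. Substitute $u=\lambda+ew$ in
\eqref{eq:quantile} and divide by $e^q$. The integrand is then bounded by the
integrable function $C\min\{1,|w|^{p(\beta-1)}\}$. Along any sequence with
$\ell(\zeta)/e\to l$, it converges to $|\chi(w+l)-\chi(w)|^p$. Dominated
convergence and the homogeneity of $\chi$ give \eqref{eq:expansion}.

In cases (2) and (4), $p(\beta-1)=-1$. For fixed small $\eta>0$, the regions
$|u-\lambda|\le e/\eta$ and $|u-\lambda|\ge\eta$ contribute $O(e^p)$ to
\eqref{eq:quantile}. Between them, $|Q(u+A(u))-Q(u)|^p$ equals
$\beta^pk_\pm^p|\ell(\zeta)|^p/|u-\lambda|$, up to an error of at most
$c(\eta)e^p/|u-\lambda|$, where $c(\eta)\to0$ as $\eta\to0$. Hence
\begin{equation}\label{eq:critical}
 T_X(\zeta)=\bigl(\beta^p(k_-^p+k_+^p)|\ell(\zeta)|^p+o(e^p)\bigr)\log\frac1e.
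\end{equation}
For a small sequence $h$, put $e_i:=\|h_i\|_2$ and write
$\log(1/e_i)=\frac12\log n-\log(\sqrt n\,e_i)$. If $p<2$, then
$x^p|\log x|\le C(1+x^2)$, so \eqref{eq:critical} implies \eqref{eq:identify}
for the scale in (2). This proves (2).

Finally, let $p=2$. We have $|\ell(\zeta)|^2\le\lambda(1-\lambda)e^2$, with
equality for multiples of $\mathbf 1_{[0,a]}-\lambda$. By concavity,
$\sum_ie_i^2\log(1/e_i)\le\frac12|h|^2\log n+O(1)$, with equality when all
$e_i$ agree. Thus \eqref{eq:critical} gives $\omega(r)=\sigma r$ for the
sequence $(\log n)^{-1/2}X_2^n$ and every $\cU$. By Lemma~\ref{lem:cost} and
the first display in the proof of Theorem~\ref{thm:scale}, we obtain
$D_n\sim\sigma\sqrt{\log n}$. Theorem~\ref{thm:scale}(2) now gives (4).
\end{proof}

\end{document}
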